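# The exact criterion for higher differentiability of functions of unitary, normal and commuting operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A(t)$ be an $n$ times differentiable path of commuting $d$-tuples of self-adjoint operators, and let $f$ have bounded weak derivatives of order $n$. We determine exactly when $f(A(t))-f(A(0))$ is $n$ times differentiable in a Schatten class or a noncommutative $L^p$ space, $1<p<\infty$. For unitaries this strengthens a theorem of Coine: the $n$th derivative of $f$ need only exist at eigenvalues, and this condition is necessary. The main tool is an extension of the Potapov–Skripka–Sukochev Taylor remainder estimate to several variables.

## 1. Introduction

Throughout, $1<p<\infty$ and $n,d\ge1$.

### Known results

Coine [Co2, Theorem 5.1] proved the following. Let $U(t)$ be unitaries such that $\tilde U(t)=U(t)-U(0)$ is $n$ times differentiable in $\mathcal S^p$. Let $f$ be $n$ times differentiable everywhere on $\mathbb T$, with $f^{(n)}$ bounded. Then $\varphi(t)=f(U(t))-f(U(0))$ is $n$ times differentiable in $\mathcal S^p$, and
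$$
\varphi^{(n)}(t)=\sum_{m=1}^n\ \sum_{\substack{l_1+\dots+l_m=n\\ l_i\ge1}}\frac{n!}{l_1!\cdots l_m!}\,\big[\Gamma^{U(t),\dots,U(t)}(f^{[m]})\big]\big(\tilde U^{(l_1)}(t),\dots,\tilde U^{(l_m)}(t)\big).\tag{1}
$$
Here $\Gamma(f^{[m]})$ is the multiple operator integral of the $m$th divided difference. The case $f\in C^n$ is in [CCGP1], and the self-adjoint versions are in [KPSS, LS, Co1]. To my knowledge, the best results beyond these are as follows.

* **Semifinite algebras.** Chattopadhyay, Coine, Giri and Pradhan [CCGP2] differentiate $f(a+tb)$ $n$ times in $L^p$, for self-adjoint $a,b$ with $b\in L^p\cap L^{np}$ and $f\in C^n(\mathbb R)$ with bounded derivatives. Nikitopoulos [Ni] treats general ideals and smoother functions of one variable.
* **Several variables, first order.** Kissin, Potapov, Shulman and Sukochev [KPSS] prove the $\mathcal S^p$-Lipschitz estimate for commuting tuples, and differentiability for $C^1$ functions.
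* **Several variables, higher order.** Bickel [Bi] treats pairs of matrices and $f\in C^n$. In infinite dimensions there are results for analytic functions; see [CGP].
* **Taylor remainders.** Potapov, Skripka and Sukochev [PSS] bound the $n$th remainder in terms of $\|f^{(n)}\|_\infty$, for functions of one variable.

### New results

Let $(\mathcal M,\tau)$ be a semifinite von Neumann algebra on a separable Hilbert space $\mathcal H$, and put $L^p=L^p(\mathcal M,\tau)$. For $\mathcal M=\mathcal B(\mathcal H)$ this is $\mathcal S^p$. A *tuple* $A=(A_1,\dots,A_d)$ consists of commuting self-adjoint elements of $\mathcal M$. Its joint spectral measure is $E^A$. A normal operator, in particular a unitary, is a tuple with $d=2$.

An *$n$-path* is a uniformly bounded family of tuples $A(t)$, for $t$ near $0$, such that $A(t)-A(0)$ is $n$ times differentiable at $0$ in $\mathcal X=(L^p\cap L^{np})^d$. This means that the derivative of order $n-1$ exists near $0$ and is differentiable at $0$. For $\mathcal B(\mathcal H)$ we have $\mathcal X=(\mathcal S^p)^d$. No commutation between $A(s)$ and $A(t)$ is assumed. We write
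$$\varphi(t)=f(A(t))-f(A(0)).$$

Let $C^{n-1,1}$ denote the $C^{n-1}$ functions whose derivatives of order $n-1$ are Lipschitz. For $f\in C^{n-1,1}(\mathbb R^d)$ put
$$
|f|_n=\max_{|\alpha|=n}\|\partial^\alpha f\|_\infty,\qquad \rho(x,v)=f(x+v)-\sum_{|\alpha|<n}\frac{\partial^\alpha f(x)}{\alpha!}v^\alpha .
$$
The *diagonal part* of $X\in L^{np}$ with respect to a tuple $A$ is
$$PX=\lim_{k\to-\infty}\sum_{Q}E^A(Q)XE^A(Q),$$
where $Q$ runs over the cubes $4^k(z+[0,1)^d)$, $z\in\mathbb Z^d$. The limit exists in $L^{np}$ (see §4). In $\mathcal B(\mathcal H)$ it equals $\sum_\lambda E^A(\{\lambda\})XE^A(\{\lambda\})$.

The main theorem says that the only obstruction to differentiability is a commutative one.

**Theorem A.** *Let $f\in C^{n-1,1}(\mathbb R^d)$ and let $A(t)$ be an $n$-path. Put $A=A(0)$ and $Z_j=P(A_j'(0))$.*

1. *The operators $A_1,\dots,A_d,Z_1,\dots,Z_d$ commute, and there are $c_1,\dots,c_n\in L^p$, given by (15) below, such that*
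$$\varphi(t)=c_1t+\dots+c_nt^n+\rho(A,tZ)+o(t^n)\quad\text{in }L^p.$$
2. *The function $\varphi$ is $n$ times differentiable at $0$ in $L^p$ if and only if $Y=\lim_{t\to0}t^{-n}\rho(A,tZ)$ exists in $L^p$. In that case $\varphi^{(n)}(0)=n!\,(c_n+Y)$.*

Call $f$ *$n$-regular at $\lambda$* if $s\mapsto f(\lambda+sv)$ is $n$ times differentiable at $0$ for every $v\in\mathbb R^d$. Call $f$ *$n$-smooth at $A$* if $\varphi$ is $n$ times differentiable at $0$ in $L^p$ for every $n$-path with $A(0)=A$.

**Corollary B.**

1. *If $f\in C^{n-1,1}(\mathbb R^d)$ is $n$-regular $E^A$-almost everywhere, then it is $n$-smooth at $A$.*
2. *In $\mathcal B(\mathcal H)$, a function $f\in C^{n-1,1}(\mathbb R^d)$ is $n$-smooth at $A$ if and only if it is $n$-regular at every joint eigenvalue of $A$.*
3. *In $\mathcal B(\mathcal H)$ with $\dim\mathcal H=\infty$, a continuous $f$ is $n$-smooth at every tuple if and only if it is locally in $C^{n-1,1}$ and $n$-regular everywhere.*

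**Corollary C.** *Let $U(t)$ be as in Coine's theorem, let $f\in C^{n-1,1}(\mathbb T)$, and fix $t$. If $f^{(n)}$ exists at each eigenvalue of $U(t)$, then $\varphi$ is $n$ times differentiable at $t$ and (1) holds. Here $f^{[n]}(\lambda,\dots,\lambda)$ is set to $0$ when $\lambda$ is not an eigenvalue. Conversely, the condition is necessary for $n$-fold differentiability along all paths through $U(t)$.*

This contains Coine's theorem. At the bilateral shift, for example, it applies to every $f\in C^{n-1,1}(\mathbb T)$.

These results rest on a Taylor estimate. For a word $J=(j_1,\dots,j_m)$ in $\{1,\dots,d\}$ write $|J|=m$, $\partial^J=\partial_{j_1}\cdots\partial_{j_m}$, $z^J=z_{j_1}\cdots z_{j_m}$ and $V_J=(V_{j_1},\dots,V_{j_m})$. The operator integrals $T$ are recalled in §2.

**Theorem D.** *For $f\in C^{n-1,1}(\mathbb R^d)$ there are continuous functions $f^J$ on $(\mathbb R^d)^{|J|+1}$, $1\le|J|<n$, linear in $f$, with the following property. For all tuples $A,B$ with $V=B-A\in(L^{np})^d$, the remainder*
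$$\mathcal R(B,A)=f(B)-f(A)-\sum_{1\le|J|<n}T^{A,\dots,A}_{f^J}(V_J)$$
*satisfies $\|\mathcal R(B,A)\|_p\le C_{d,n,p}\,|f|_n\max_j\|V_j\|_{np}^n$.*

For $d=1$ the $f^J$ are the usual divided differences and this is the estimate of [PSS]. For $n=1$ it is the Lipschitz estimate of [KPSS]. Neither result is used in the proof.

Theorem D is new for $d,n\ge2$. The criterion of Theorem A is new already for one unitary or self-adjoint operator. In semifinite algebras it also removes the continuity of $f^{(n)}$ assumed in [CCGP2], for bounded operators. Unbounded tuples are not treated here.

The notation $\lesssim$ allows constants depending on $d$, $n$, the exponents and the orders of differentiation.

## 2. A multilinear multiplier estimate

### Operator integrals

Let $\Omega\subset\mathbb R^d$. Consider representations of a function on $\Omega^{m+1}$ of the form
$$\Phi(x_0,\dots,x_m)=\int g_0(x_0,\omega)\cdots g_m(x_m,\omega)\,d\mu(\omega),$$
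with $\mu$ a finite positive measure and $g_i$ jointly measurable. Let $[\Phi]_\pi$ be the infimum of the mass of $\mu$ over representations with $|g_i|\le1$. For $\Omega=\mathbb R^d$, define $[\Phi]_N$ in the same way, requiring $\|g_i(\cdot,\omega)\|_{C^N}\le1$. These norms are countably subadditive, and submultiplicative up to constants.

If $\Omega$ is bounded, a cutoff and Fourier inversion show that every smooth function has a representation on $\Omega^{m+1}$ with continuous factors. They also show that $[\cdot]_\pi$ is then a continuous seminorm on $C^\infty((\mathbb R^d)^{m+1})$.

For tuples $A^0,\dots,A^m$ with spectra in $\Omega$, put
$$T_\Phi^{A^0,\dots,A^m}(X_1,\dots,X_m)=\int g_0(A^0,\omega)X_1g_1(A^1,\omega)\cdots X_mg_m(A^m,\omega)\,d\mu(\omega).$$
This does not depend on the representation [Pe, ACDS]. (Tuples reduce to single operators by a Borel isomorphism.) By Hölder's inequality, $T_\Phi:L^{r_1}\times\dots\times L^{r_m}\to L^r$ has norm at most $[\Phi]_\pi$ whenever $1\le r_i\le\infty$ and $1/r=\sum1/r_i\le1$.

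Fix $p_1,\dots,p_n\in(1,\infty)$ with $\sum1/p_i=1/p$. For $m=n$, let $\|\Phi\|_{\rm mult}$ be the supremum, over all tuples with spectra in $\Omega$, of the norm of $T_\Phi:L^{p_1}\times\dots\times L^{p_n}\to L^p$.

### A martingale lemma

Let $\mathcal N_0\subset\mathcal N_1\subset\cdots$ be a finite chain of von Neumann subalgebras of $\mathcal M$ with trace-preserving conditional expectations $\mathbb E_l$. Put $d_l=\mathbb E_l-\mathbb E_{l-1}$ for $l\ge1$.

We use the Burkholder inequality of Junge and Xu [JX]. For $2\le r<\infty$ and $x_l\in d_l(L^r)$,
$$
\Big\|\sum x_l\Big\|_r\simeq_r\Big(\sum\|x_l\|_r^r\Big)^{1/r}+\Big\|\sum\mathbb E_{l-1}(x_l^*x_l)\Big\|_{r/2}^{1/2}+\Big\|\sum\mathbb E_{l-1}(x_lx_l^*)\Big\|_{r/2}^{1/2}.\tag{2}
$$
The semifinite case follows from the finite one by compressing with $\tau$-finite projections of $\mathcal N_0$.

**Lemma 1.** *If $b_{i,l}$ are contractions in the centre of $\mathcal N_{l-1}$, then*
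$$\Big\|\sum_l b_{0,l}\Big(\prod_{i=1}^n\mathbb E_l(X_i)b_{i,l}-\prod_{i=1}^n\mathbb E_{l-1}(X_i)b_{i,l}\Big)\Big\|_p\lesssim\prod_{i=1}^n\|X_i\|_{p_i}.$$

The use of Stein's inequality in the proof follows an idea in [DLMV].

*Proof.* All exponents lie in $(1,\infty)$. With independent random signs $\varepsilon_l$, put $\|(a_l)\|_{{\rm Rad},r}=\|\sum\varepsilon_l\otimes a_l\|_r$. We need three estimates. In the last two, $1/r=1/r_1+1/r_2$.

(a) *If $b_l$ is a central contraction of $\mathcal N_{l-1}$, then $\|(d_l(X)b_l)\|_{{\rm Rad},r}\lesssim\|X\|_r$.*

Multiplying $x_l$ by $b_l$ on the right increases none of the three terms in (2). Indeed, $x_lb_lb_l^*x_l^*\le x_lx_l^*$, and by centrality
$$\mathbb E_{l-1}(b_l^*x_l^*x_lb_l)=|b_l|^2\,\mathbb E_{l-1}(x_l^*x_l)\le\mathbb E_{l-1}(x_l^*x_l).$$
The same holds on the left. So $X\mapsto\sum d_l(X)b_l$ and $X\mapsto\sum b_ld_l(X)$ are bounded on $L^r$ for $r\ge2$. They are transposes of each other, hence bounded for $r<2$ as well. The signs can be absorbed into $b_l$.

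(b) *We have $\|(a_la_l')\|_{{\rm Rad},r}\le\|(a_l)\|_{{\rm Rad},r_1}\|(a'_l)\|_{{\rm Rad},r_2}$.*

The sum $\sum\varepsilon_la_la'_l$ is the average of $(\sum\varepsilon_l\varepsilon'_la_l)(\sum\varepsilon'_la'_l)$ over new signs $\varepsilon'$. Apply Hölder's inequality.

(c) *If $a_l\in L^{r_1}(\mathcal N_l)$, then $\|(a_l\mathbb E_{l-1}X)\|_{{\rm Rad},r}\lesssim\|(a_l)\|_{{\rm Rad},r_1}\|X\|_{r_2}$.*

Write $a_l\mathbb E_{l-1}X=\mathbb E_l(a_lX)-a_ld_lX$. The second term is controlled by (a) and (b). The first is controlled by Stein's inequality, $\|(\mathbb E_ly_l)\|_{{\rm Rad},r}\lesssim\|(y_l)\|_{{\rm Rad},r}$.

For completeness, Stein's inequality follows from the proof of (a). Let $\mathcal F_l$ be the algebra generated by $\varepsilon_1,\dots,\varepsilon_l$. For the filtration
$$\cdots\subset\mathcal N_l\otimes\mathcal F_{l-1}\subset\mathcal N_l\otimes\mathcal F_l\subset\mathcal N_{l+1}\otimes\mathcal F_l\subset\cdots,$$
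the terms $\varepsilon_l\mathbb E_ly_l$ are every second martingale difference of $\sum\varepsilon_ly_l$.

Now pair the expression in the lemma with $X_0\in L^{p'}$. The result is
$$\sum_l\tau\Big(\prod_{i=0}^n\mathbb E_l(X_i)b_{i,l}-\prod_{i=0}^n\mathbb E_{l-1}(X_i)b_{i,l}\Big).$$
Substitute $\mathbb E_l=\mathbb E_{l-1}+d_l$ and expand. The product with no $d_l$ cancels, and products with exactly one $d_l$ have trace zero.

Fix one of the remaining patterns. Rotate it cyclically so that it begins with a $d_l$, and cut it before each $d_l$. This gives at least two blocks. By centrality each block has the form
$$d_l(X_i)\,b_l\,\mathbb E_{l-1}(X_{i+1})\cdots\mathbb E_{l-1}(X_{i'}),$$
with indices taken cyclically. By (a) and (c), its Rad norm, for the Hölder exponent of the block, is at most a constant times the product of the norms of its $X$'s. Use (b) to multiply all blocks but the last. Finish with $|\sum\tau(a_la'_l)|\le\|(a_l)\|_{{\rm Rad},r}\|(a'_l)\|_{{\rm Rad},r'}$. ∎

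### Sums over scales

For $x=(x_0,\dots,x_m)$ let $\operatorname{diam}x=\max|x_i-x_{i'}|$. The *diagonal* is the set $\{\operatorname{diam}x=0\}$. The next proof uses the standard device of adjacent grids; see [Ti] for its use with linear Schur multipliers.

**Proposition 2.** *Let $R\ge1$. Let $\Phi_k$, for finitely many $k\in\mathbb Z$, be functions on $(\mathbb R^d)^{n+1}$ with $[\Phi_k]_1\le1$. Suppose they vanish on the diagonal and on $\{\operatorname{diam}x>R\}$. Then*
$$\Big\|\sum_k\Phi_k(4^{-k}\,\cdot)\Big\|_{\rm mult}\lesssim1+\log R.$$

*Proof.* Passing to $\mathcal M\otimes M_{n+1}$, $\bigoplus A^i$ and $X_i\otimes e_{i-1,i}$, we may assume that all the tuples equal one tuple $A$.

For $\alpha\in\{0,\frac13\}^d$ let $\mathcal D_k^\alpha$ consist of the cubes $4^k(\alpha+z+[0,1)^d)$, $z\in\mathbb Z^d$. These partitions are nested in $k$ because $3\alpha\in\mathbb Z^d$. Every real number is at distance at least $1/6$ from $\mathbb Z$ or from $\frac13+\mathbb Z$. Hence there is a smooth $\mathbb Z^d$-periodic partition of unity $(\chi_\alpha)$ with $\chi_\alpha$ supported at distance at least $1/10$ from the boundaries of the cubes of $\mathcal D_0^\alpha$.

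Let $s$ be the least integer with $4^s>10R$. It suffices to fix $\alpha$, which we drop from the notation, and to estimate $\sum\phi_k$, where
$$\phi_k(x)=\Phi_k(4^{-k}x)\,\chi(4^{-k-s}x_0).$$
Let $\delta_k(x)$ be $1$ if all $x_i$ lie in one cube of $\mathcal D_k$, and $0$ otherwise. Then $\phi_k=\phi_k\delta_{k+s}$.

Let $\mathsf F_k$ act on functions by replacing each $x_i$ with the centre of its cube in $\mathcal D_k$. The $C^1$ bounds on the factors give $[\phi_k-\mathsf F_{k-m}\phi_k]_\pi\lesssim4^{-m}$. Thus $\phi_k=\sum_{m\ge0}\phi_{k,m}$, where
$$\phi_{k,0}=\mathsf F_k\phi_k,\qquad\phi_{k,m}=(\mathsf F_{k-m}-\mathsf F_{k-m+1})\phi_k\quad(m\ge1).$$
These functions satisfy
$$[\phi_{k,m}]_\pi\lesssim4^{-m},\qquad\mathsf F_{k-m}\phi_{k,m}=\phi_{k,m},\qquad\phi_{k,m}=\phi_{k,m}\,(\delta_{k+s}-\delta_{k-m}).$$
The last identity uses the vanishing of $\phi_k$ on the diagonal. By the middle one, we may represent $\phi_{k,m}$ with factors $g_i$ that are constant on the cubes of $\mathcal D_{k-m}$.

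Let $\mathcal E_kX=\sum_{Q\in\mathcal D_k}E^A(Q)XE^A(Q)$. These are conditional expectations, increasing in $k$, and each $g_i(A)$ is central in the range of $\mathcal E_{k-m}$. Moreover, for every $k'$,
$$T_{(g_0\otimes\dots\otimes g_n)\delta_{k'}}(X_1,\dots,X_n)=g_0(A)\prod_{i=1}^n\mathcal E_{k'}(X_i)g_i(A).$$

Fix $m$ and restrict $k$ to one residue class modulo $s+m$. Then $\mathcal E_{k-m}$ and $\mathcal E_{k+s}$ are consecutive terms of a single filtration. Normalize the representing measures to be probability measures, apply Lemma 1, and integrate over their product. Adding the residue classes gives
$$\Big\|\sum_k\phi_{k,m}\Big\|_{\rm mult}\lesssim(s+m)4^{-m}.$$
Sum over $m$. ∎

## 3. Divided differences in several variables

A family of functions $\Phi^J$ on $(\mathbb R^d)^{|J|+1}$, indexed by words, is a *Newton system* if
$$\Phi^J(y,x')-\Phi^J(x,x')=\sum_{j=1}^d(y-x)_j\,\Phi^{jJ}(y,x,x')\tag{3}$$
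for $x,y\in\mathbb R^d$ and $x'\in(\mathbb R^d)^{|J|}$. For smooth $g$, the classical example is
$$H^Jg(x_0,\dots,x_m)=\int_{t_i\ge0,\ \sum t_i=1}\partial^Jg\Big(\sum t_ix_i\Big)\,dt_1\cdots dt_m,\qquad H^\emptyset g=g.$$
Indeed, a change of variables gives
$$H^{jJ}g(y,x,x')=\int_0^1(\partial_jH^Jg)(x+t(y-x),x')\,dt,\tag{4}$$
where $\partial_j$ acts on the first variable. On the diagonal, $H^Jg=\partial^Jg/m!$.

For $d\ge2$ these functions need not decay away from the diagonal, even if $g$ and all its derivatives are bounded. We therefore modify them, scale by scale. For first-order constructions in a similar spirit, see [NP, CMPS].

### One scale

Fix $\theta\in C_c^\infty(\mathbb R^d)$ with $\theta(z)=1$ for $|z|\le1$ and $\theta(z)=0$ for $|z|\ge2$. Put $\kappa_j(z)=(\theta(z)-\theta(4z))z_j/|z|^2$ and
$$
\begin{aligned}
D_{j,0}g(y,x)&=\theta(y-x)\int_0^1\partial_jg(x+t(y-x))\,dt,\\
D_{j,s}g(y,x)&=4^{-s}\kappa_j(4^{-s}(y-x))\,(g(y)-g(x))\qquad(s\ge1).
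\end{aligned}
$$
The sum $D_j=\sum_{s\ge0}D_{j,s}$ is locally finite, and $\sum_j(y-x)_jD_jg(y,x)=g(y)-g(x)$.

On functions of several vector variables, let these operators act on the first variable. For $|J|=m$ and $\mathbf s\in\mathbb N_0^m$ put $|\mathbf s|=\sum s_i$ and
$$D^J_{\mathbf s}=D_{j_1,s_1}\cdots D_{j_m,s_m},\qquad D^J=\sum_{\mathbf s}D^J_{\mathbf s}=D_{j_1}\cdots D_{j_m}.$$
Then $(D^Jg)_J$ is a Newton system.

**Lemma 3.** *There is $N_0=N_0(d,n)$ such that, for smooth $g$ and $1\le|J|=m\le n$:*

1. *$[D^J_{\mathbf s}g]_1\lesssim4^{-|\mathbf s|}\|g\|_{C^{N_0}}$;*
2. *$D^J_{\mathbf s}g(x)=0$ if $\operatorname{diam}x>4n\,4^{|\mathbf s|}$;*
3. *on $\{\operatorname{diam}x<1\}$ we have $D^J_{\mathbf 0}g=H^Jg$, and $D^J_{\mathbf s}g=0$ for $\mathbf s\ne\mathbf 0$.*

*Proof.* (1) We claim that $[D_{j,s}g]_N\lesssim4^{-s}\|g\|_{C^{3N+d+2}}$. For $s\ge1$ this follows from Fourier inversion of $\kappa_j$.

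For $s=0$, let $G(z,x)=\theta(z)\int_0^1\partial_jg(x+tz)\,dt$, and write $G(z,x)=\int\widehat G(\xi,x)e^{i\xi\cdot z}d\xi$. Integration by parts gives
$$\|\widehat G(\xi,\cdot)\|_{C^N}\lesssim(1+|\xi|)^{-2N-d-1}\|g\|_{C^{3N+d+2}}.$$
The claim follows from $D_{j,0}g(y,x)=\int e^{i\xi\cdot y}\cdot e^{-i\xi\cdot x}\widehat G(\xi,x)\,d\xi$.

These explicit representations preserve measurability in parameters. So we can apply the claim $m$ times, each time to the first factor of the preceding representation.

(2) If $D_{j,s}\Phi(y,x,x')\ne0$, then $|y-x|\le2\cdot4^s$ and $(y',x')\in\operatorname{supp}\Phi$ for some $y'$ on the segment $[x,y]$. By induction, on the support of $D^J_{\mathbf s}g$ all variables are within $2\sum4^{s_i}$ of the last one.

(3) If $\operatorname{diam}(y,x,x')<1$, then $\theta(y-x)=1$, the kernels with $s\ge1$ vanish, and $\operatorname{diam}(y',x')<1$ for all $y'\in[x,y]$. Use induction and (4). ∎

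Rescale by setting
$$D^{J,k}g(x)=4^{-k|J|}\big(D^J[g(4^k\cdot)]\big)(4^{-k}x).$$
This is again a Newton system, and it equals $H^Jg$ on $\{\operatorname{diam}x<4^k\}$.

### All scales

Fix $\eta\in C_c^\infty(\mathbb R^d)$ with integral $1$ and vanishing moments of orders $1,\dots,n$. For $f\in C^{n-1,1}(\mathbb R^d)$ put
$$S_kf=f*4^{-kd}\eta(4^{-k}\cdot),\qquad u_k=S_{k-1}f-S_kf,\qquad g_k=4^{-kn}u_k(4^k\cdot).$$
For every $N$,
$$\|g_k\|_{C^N}\lesssim|f|_n,\qquad\|(\partial^JS_kf)(4^k\cdot)\|_{C^N}\lesssim|f|_n\quad(|J|=n).\tag{5}$$
The second bound is immediate. For the first, subtract from $f$ its Taylor polynomial of degree $n-1$ at the point considered; $S_{k-1}-S_k$ annihilates this polynomial.

For $a\in\mathbb Z$ define
$$f_a^J(x)=H^J(S_bf)(x)+\sum_{a<k\le b}D^{J,k}u_k(x),\tag{6}$$
where $b>a$ is any integer with $4^b>\operatorname{diam}x$. The value does not depend on $b$, because $D^{J,b+1}u_{b+1}(x)=H^Ju_{b+1}(x)$. Thus $(f_a^J)_J$ is a smooth Newton system, with
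$$f_a^\emptyset=S_af,\qquad f_a^J(x,\dots,x)=\partial^JS_af(x)/|J|!.\tag{7}$$

From now on, $\Omega$ is a closed ball containing all the spectra considered, and $4^b>\operatorname{diam}\Omega$.

**Proposition 4.** *On $\Omega^{|J|+1}$ the following hold.*

1. *If $1\le|J|<n$, then $f_a^J$ converges in $[\cdot]_\pi$ to a function $f^J$ as $a\to-\infty$.*
2. *If $|J|=n$, then $\sup_{a<b}\|f_a^J\|_{\rm mult}\lesssim|f|_n$. In particular, taking $\mathcal M=\mathbb C$, we have $|f_a^J|\lesssim|f|_n$.*
3. *If $|J|=n$, $1\le i\le n$, and $w,w'$ are continuous with disjoint compact supports, then $w(x_{i-1})w'(x_i)f_a^J(x)$ converges in $[\cdot]_\pi$ as $a\to-\infty$.*

*The convergence in (1) and (3) is uniform over $|f|_n\le1$.*

*Proof.* Assume $|f|_n\le1$. We have $D^{J,k}u_k=4^{k(n-|J|)}(D^Jg_k)(4^{-k}\cdot)$. Together with Lemma 3(1) and (5), this gives (1).

Let $|J|=n$. For $\mathbf s\neq\mathbf 0$, Lemma 3 and Proposition 2 give
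$$\Big\|\sum_{a<k\le b}(D_{\mathbf s}^Jg_k)(4^{-k}\cdot)\Big\|_{\rm mult}\lesssim(1+|\mathbf s|)4^{-|\mathbf s|},$$
which is summable in $\mathbf s$.

For $\mathbf s=\mathbf 0$ we subtract a telescoping sum. Put
$$\beta_k(x)=\frac{\partial^JS_kf(x_0)}{n!}\prod_{i=1}^n\theta(4^{-k}(x_i-x_0)),\qquad\Phi_k=D_{\mathbf 0}^Jg_k-(\beta_{k-1}-\beta_k)(4^k\cdot).$$
By Lemma 3(3), $\Phi_k$ vanishes on the diagonal. It also vanishes for $\operatorname{diam}x>4n$. By Lemma 3(1), (5) and Fourier inversion of $\theta$, we have $[\Phi_k]_1\lesssim1$ and $[\beta_k]_\pi\lesssim1$. Proposition 2 therefore bounds the multiplier norm of
$$\sum_{a<k\le b}(D_{\mathbf 0}^Jg_k)(4^{-k}\cdot)=\sum_{a<k\le b}\Phi_k(4^{-k}\cdot)+\beta_a-\beta_b.$$

Finally, by (5), each derivative of $(H^JS_bf)(4^b\cdot)$ is $\lesssim1$, and $4^{-b}\Omega$ has diameter less than $1$. Hence $[H^JS_bf]_\pi\lesssim1$ on $\Omega^{n+1}$. This proves (2).

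For (3), let $\epsilon$ be the distance between the two supports. By Lemma 3(2), only those $\mathbf s$ with $4n\,4^{k+|\mathbf s|}\ge\epsilon$ contribute to $w(x_{i-1})w'(x_i)D^{J,k}u_k$. The sum of $4^{-|\mathbf s|}$ over these $\mathbf s$ is $\lesssim\epsilon^{-1/2}2^k$, which is summable over $k\le b$. ∎

**Proof of Theorem D.** Apply $T^{B,A,\dots,A}$ to both sides of (3), with arguments $(1,V_J)$. This gives
$$T^{B,A,\dots,A}_{f_a^J}(V_J)-T^{A,\dots,A}_{f_a^J}(V_J)=\sum_jT^{B,A,\dots,A}_{f_a^{jJ}}(V_j,V_J).$$
Sum over $0\le|J|<n$ and let $a\to-\infty$. By (7) and Proposition 4(1),
$$\mathcal R(B,A)=\lim_{a\to-\infty}\sum_{|J|=n}T^{B,A,\dots,A}_{f_a^J}(V_J)\quad\text{in operator norm}.\tag{8}$$
The $L^p$ norm is lower semicontinuous under convergence in measure [FK], and hence under convergence in operator norm. Proposition 4(2) with $p_i=np$ finishes the proof. ∎

## 4. Proof of Theorem A

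Put $q=np$, $K=A'(0)$ and $K(t)=(A(t)-A)/t$, so that $K(t)\to K$ in $(L^q)^d$. In this section, constants $C$ may depend on $f$ and on the path. Taylor's formula for $f$ and $\nabla f$ gives
$$|\rho(x,v)|\le C|v|^n,\qquad|\rho(x,v)-\rho(x,z)|\le C(|v|+|z|)^{n-1}|v-z|.\tag{9}$$

As in [KPSS, Co1], we split the direction $K$ into a part commuting with $A$ and an off-diagonal part.

### Step 0. Preliminaries

Let $\mathcal E_k$ be the expectations from §2 for the grid $\alpha=0$, and let $X\in L^q$. Any weak cluster point $X_\infty$ of $\mathcal E_kX$, as $k\to-\infty$, is fixed by every $\mathcal E_k$. By Mazur's theorem, some finite convex combination of the $\mathcal E_kX$ is within $\epsilon$ of $X_\infty$. Applying $\mathcal E_{k'}$ to it gives $\|\mathcal E_{k'}X-X_\infty\|_q\le\epsilon$ for all sufficiently negative $k'$.

Hence $P$ exists, and it is a contractive projection onto the elements of $L^q$ that commute with $E^A$. It preserves adjoints. If $\xi\in\mathcal M$ commutes with $A$, then $P(X\xi)=P(X)\xi$.

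Call $X\in L^q$ *separated* if $X=E^A(F)XE^A(F')$ for disjoint compact sets $F,F'$. The separated elements span a dense subspace of $\ker P$. Indeed, if $PX=0$, then $X$ is the limit of the finite sums $\sum_{Q\ne Q'}E^A(Q)XE^A(Q')$, and each cube is an increasing union of compact sets.

We also have
$$\|g(A(t))X-g(A)X\|_q\to0\quad(t\to0)\qquad\text{for }g\in C(\Omega),\ X\in L^q.\tag{10}$$
For coordinate functions and bounded $X$, this follows from $\|A_j(t)-A_j\|_q\to0$. By uniform boundedness it extends to all $X\in L^q$, then to polynomials, and then to continuous $g$.

For $X\in(L^q)^d$ define
$$\Lambda_{t,a}(X)=\sum_{|J|=n}T_{f_a^J}^{A(t),A,\dots,A}(X_J).$$
By Proposition 4(2), these multilinear maps $(L^q)^n\to L^p$ are bounded uniformly in $t$ and $a$.

### Step 1. The off-diagonal part converges

We claim that the joint limit
$$\Lambda=\lim_{t\to0,\ a\to-\infty}\big(\Lambda_{t,a}(K)-\Lambda_{t,a}(Z)\big)\tag{11}$$
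exists in $L^p$, with the value $t=0$ allowed.

By multilinearity, the difference is a finite sum of terms $T_{f_a^J}^{A(t),A,\dots,A}(X_1,\dots,X_n)$ with fixed arguments, one of which, say $X_i$, lies in $\ker P$. By uniform boundedness we may assume that $X_i$ is separated.

Choose continuous $w,w'$ with disjoint compact supports, equal to $1$ on $F$ and $F'$ respectively. Multiply the symbol by $w(x_{i-1})w'(x_i)$. If $i\ge2$, the term does not change. If $i=1$, it changes by $O(\|w(A(t))X_1-X_1\|_q)$, which tends to $0$ by (10), uniformly in $a$.

By Proposition 4(3), the new term converges as $a\to-\infty$, uniformly in $t$. For fixed $a$, its symbol has a representation with continuous factors. So it is continuous at $t=0$, by (10) and dominated convergence. This proves (11).

### Step 2. The operators $Z_j$ commute

For $\psi(v)=\int\widehat\psi(\zeta)e^{i\zeta\cdot v}d\zeta$ in $C_c^\infty(\mathbb R^d)$ and $t\ne0$, let
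$$W_t(\psi)X=T^{A(t),A}_{\psi((y-x)/t)}(X)=\int\widehat\psi(\zeta)\,e^{i\zeta\cdot A(t)/t}Xe^{-i\zeta\cdot A/t}\,d\zeta.$$
This map has norm at most $\|\widehat\psi\|_1$ on each $L^r$, $1\le r\le\infty$. If $X$ is separated, then $W_t(\psi)X=0$ for small $t$. Hence $W_t(\psi)X\to0$ in $L^q$ whenever $PX=0$.

Let $\xi\in\mathcal M$ commute with $A$. Then $(A_j(t)\xi-\xi A_j)/t=K_j(t)\xi$ and $P((K_j-Z_j)\xi)=0$. Therefore
$$W_t(v_j\psi)\xi=W_t(\psi)(K_j(t)\xi)=W_t(\psi)(Z_j\xi)+o(1)\quad\text{in }L^q.\tag{12}$$
Now fix $\psi$ with $\psi(0)=1$ and put $\psi_R=\psi(\cdot/R)$. Duhamel's inequality $\|e^{iS}-e^{iS'}\|_q\le\|S-S'\|_q$, for self-adjoint $S,S'$, gives
$$\|W_t(\psi_R)\xi-\xi\|_q\le C\|\xi\|_\infty/R\quad\text{uniformly for small }t.\tag{13}$$

Form $X=[Z_i,Z_j]$ in the algebra of $\tau$-measurable operators. Let $\xi$ be the spectral projection of $Z_i^2+Z_j^2+X^*X$ for $[0,N]$. Then $\xi$, $Z_i\xi$, $Z_j\xi$ and $X\xi$ are bounded and commute with $A$. Two applications of (12) give
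$$W_t(v_iv_j\psi_R)\xi=W_t(\psi_R)(Z_iZ_j\xi)+o(1).$$
The left side is symmetric in $i$ and $j$, so $W_t(\psi_R)(X\xi)\to0$. By (13), $\|X\xi\|_q\le C\|X\xi\|_\infty/R$ for every $R$. Thus $X\xi=0$, and letting $N\to\infty$ gives $X=0$.

The resolvents of the $Z_j$ are inverses in the same algebra, so they commute too. Hence $(A,Z)$ has a joint spectral measure.

### Step 3. The diagonal part

We claim that
$$\lim_{t\to0}\ \limsup_{a\to-\infty}\big\|\Lambda_{t,a}(Z)-t^{-n}\rho(A,tZ)\big\|_p=0.\tag{14}$$

Let $e$ be the spectral projection of $|Z|=(\sum Z_j^2)^{1/2}$ for $[1/N,N]$. Then $\tau(e)<\infty$, and $Ze\to Z$ in $(L^q)^d$ as $N\to\infty$. By uniform boundedness and (9), it suffices to prove (14) with $Ze$ in place of $Z$.

After this replacement, the difference in (14) is bounded in every $L^r$, $1<r<\infty$, uniformly in $t$ and $a$. This follows from (9) and Proposition 4(2). By Hölder's inequality, it therefore suffices to prove the claim in the $L^2$ norm.

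On the Hilbert space $L^2$, consider left multiplication by $A(t)$, right multiplication by $A$, and right multiplication by $Ze$. These $3d$ bounded self-adjoint operators commute. Let $\nu_t$ be their joint spectral measure at the vector $e$, in the variables $(y,x,z)$. It has mass $\tau(e)$ and is supported in $\Omega\times\Omega\times\{|z|\le N\}$. Write $v=(y-x)/t$.

Take $\xi=e$ in (12) and (13). The elements
$$W_t(v_j\psi_R)e-W_t(\psi_R)(Z_je)\qquad\text{and}\qquad W_t(\psi_R)e-e$$
are bounded in $L^1\cap L^\infty$ uniformly in $t$, and the second also uniformly in $R$. So their smallness in $L^q$ passes to $L^2$. By the spectral theorem,
$$\lim_{t\to0}\int|\psi_R(v)|^2|v-z|^2d\nu_t=0,\qquad\lim_{R\to\infty}\ \limsup_{t\to0}\int|1-\psi_R(v)|^2d\nu_t=0.$$
At each point, $|\psi_R|\ge\frac12$ or $|1-\psi_R|\ge\frac12$. It follows that
$$\int\min(1,|v-z|^2)\,d\nu_t\to0\qquad(t\to0).$$

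Put $G_a(y,x,z)=\sum_{|J|=n}f_a^J(y,x,\dots,x)z^J$. Since $Ze$ commutes with $A$, the definition of $T$ and the spectral theorem give
$$\big\|\Lambda_{t,a}(Ze)-t^{-n}\rho(A,tZe)\big\|_2^2=\int\big|G_a(y,x,z)-t^{-n}\rho(x,tz)\big|^2d\nu_t.$$

By (3) and (7), $G_a(y,x,y-x)$ equals $S_af(y)$ minus the Taylor polynomial of $S_af$ of degree $n-1$ at $x$. Since $S_af\to f$ locally in $C^{n-1}$, we get $G_a(y,x,v)\to t^{-n}\rho(x,tv)$ as $a\to-\infty$.

The coefficients of the polynomial $z\mapsto G_a(y,x,z)$ are uniformly bounded, by Proposition 4(2). Together with (9), this shows that the last integrand is uniformly bounded, and that
$$\limsup_{a\to-\infty}\big|G_a(y,x,z)-t^{-n}\rho(x,tz)\big|\le C_N\min(1,|v-z|).$$
The reverse Fatou lemma now gives (14).

### Step 4. Proof of part (1)

By (8), $t^{-n}\mathcal R(A(t),A)=\lim_a\Lambda_{t,a}(K(t))$ in operator norm. Also $\Lambda_{t,a}(K(t))-\Lambda_{t,a}(K)\to0$ in $L^p$ as $t\to0$, uniformly in $a$. Lower semicontinuity of the norm, (11) and (14) give
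$$\mathcal R(A(t),A)=t^n\Lambda+\rho(A,tZ)+o(t^n)\quad\text{in }L^p.$$

For $1\le|J|<n$, the map $T_{f^J}$ is bounded from $(L^p\cap L^{np})^{|J|}$ to $L^p$. Insert the Taylor–Peano expansion of $A(t)-A$ into these terms. This proves part (1), with
$$c_k=\sum_{m=1}^{n-1}\ \sum_{|J|=m}\ \sum_{\substack{l_1+\dots+l_m=k\\ l_i\ge1}}T_{f^J}^{A,\dots,A}\Big(\frac{A_{j_1}^{(l_1)}(0)}{l_1!},\dots,\frac{A_{j_m}^{(l_m)}(0)}{l_m!}\Big)+\mathbf 1_{\{k=n\}}\Lambda.\tag{15}$$

We record a stability property for later use:
$$f_i\to f\text{ locally uniformly},\quad\sup_i|f_i|_n<\infty\quad\Longrightarrow\quad c_k(f_i)\to c_k(f)\text{ in }L^p.\tag{16}$$
Indeed, for fixed $a$, the map $f\mapsto f_a^J$ is continuous from $C(\mathbb R^d)$ to $C^\infty$. The limits in $a$ defining $f^J$, and defining $\Lambda$ at $t=0$, are uniform for bounded $|f|_n$, by Proposition 4 and the argument of Step 1.

### Step 5. Proof of part (2)

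Suppose $\varphi$ is $n$ times differentiable at $0$. By the Taylor–Peano formula and part (1), $\rho(A,tZ)$ is a polynomial of degree at most $n$ plus $o(t^n)$. It is also $O(t^n)$ by (9). So $Y$ exists.

Conversely, suppose $Y$ exists. Then $\varphi(t)=\Pi(t)+o(t^n)$, where $\Pi(t)=\sum c_kt^k+Yt^n$. For $n=1$ this is the assertion. For $n\ge2$ we use induction on $n$ and a converse Taylor argument.

First, $\varphi$ is $n-1$ times differentiable at every $t$ near $0$. To see this, multiply $f$ by a smooth cutoff equal to $1$ near $\Omega$, and apply the theorem of order $n-1$ at $t$. Its criterion holds by dominated convergence, because $f\in C^{n-1}$.

For small $t$ and $h$, write
$$A(t+h)-A(t)=\sum_{l=1}^{n-1}A^{(l)}(t)\frac{h^l}{l!}+\sigma(t,h).$$
The derivatives appearing here are bounded near $0$, and the left side is $O(h)$ in $\mathcal X$. Apply Theorem D to the pair $A(t+h),A(t)$. It gives polynomials $\Pi_t$ of degree at most $n-1$ such that, uniformly in $t$,
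$$\|\varphi(t+h)-\Pi_t(h)\|_p\le C\big(|h|^n+\|\sigma(t,h)\|_{\mathcal X}\big).\tag{17}$$
For fixed $t$ we have $\sigma(t,h)=o(h^{n-1})$. Hence $\Pi_t$ is the Taylor polynomial of $\varphi$ at $t$.

For $|h|\le|t|$, the mean value inequality and the differentiability of $A^{(n-1)}$ at $0$ give
$$\|\sigma(t,h)\|_{\mathcal X}\le|h|^{n-1}\sup_{|s|\le|h|}\|A^{(n-1)}(t+s)-A^{(n-1)}(t)\|_{\mathcal X}\le|h|^{n-1}\big(C|h|+o(|t|)\big).$$

Fix $0<\epsilon<1/n$, put $h=\epsilon t$, and let $\Delta_h$ be the forward difference with step $h$. By (17),
$$h^{1-n}\Delta_h^{n-1}\varphi(t)=\varphi^{(n-1)}(t)+O(\epsilon t)+o(t).$$
On the other hand, $\varphi=\Pi+o(t^n)$ gives
$$h^{1-n}\Delta_h^{n-1}\varphi(t)=\Pi^{(n-1)}(t)+O(\epsilon t)+o(t).$$
The constants in the $O$ terms do not depend on $\epsilon$. Let $t\to0$ and then $\epsilon\to0$. We obtain $\varphi^{(n-1)}(t)=\Pi^{(n-1)}(t)+o(t)$.

Also $\varphi^{(n-1)}(0)=\Pi^{(n-1)}(0)$, by uniqueness of Taylor polynomials. Hence $\varphi^{(n)}(0)$ exists and equals $n!(c_n+Y)$. ∎

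## 5. Proofs of the corollaries

**Proof of Corollary B.** Theorem A for $\mathcal M=\mathbb C$ shows that $f\in C^{n-1,1}$ is $n$-regular at $\lambda$ exactly when $t^{-n}\rho(\lambda,tv)$ converges for every $v$.

(1) Apply dominated convergence for the measure $\tau\circ E^{(A,Z)}$. By (9), the function $C|z|^n$ is a majorant in $L^p$ of this measure. So $Y$ exists.

(2) The $Z_j$ are compact and vanish on the orthogonal complement of the joint eigenvectors of $A$. Hence there is an orthonormal family $(\xi_i)$ of joint eigenvectors of $(A,Z)$, with eigenvalues $(\lambda_i,z_i)$, such that
$$\rho(A,tZ)=\sum_i\rho(\lambda_i,tz_i)\,\xi_i\xi_i^*,\qquad\sum_i|z_i|^{np}<\infty.\tag{18}$$
Sufficiency follows by dominated convergence.

For necessity, let $\xi$ be a unit joint eigenvector with eigenvalue $\lambda$, and take $A_j(t)=A_j+tv_j\xi\xi^*$. Then $\varphi(t)=(f(\lambda+tv)-f(\lambda))\xi\xi^*$.

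(3) Sufficiency follows from (2) after a cutoff.

For necessity, fix $v\in\mathbb R^d$ and a bounded sequence $(\lambda_i)$ in $\mathbb R^d$. Take $A(t)=\operatorname{diag}(\lambda_i+t2^{-i}v)$. The diagonal entries of $\varphi$ show that the directional derivatives $\partial_v^nf(\lambda_i)$ exist, and that $(2^{-in}\partial_v^nf(\lambda_i))_i$ is bounded. Since the sequence is arbitrary, $\partial_v^nf$ exists everywhere and is locally bounded.

By the mean value inequality, the $n$th difference quotients of $f$ in direction $v$ are locally uniformly bounded. So the distribution $\partial_v^nf$ lies in $L^\infty_{\rm loc}$. By polarization, the operators $\partial_v^n$ span all $\partial^\alpha$ with $|\alpha|=n$. Thus $f$ is locally in $C^{n-1,1}$. ∎

**Proof of Corollary C.** We may take $t=0$. Write $U=U(0)$. Necessity follows from the path $e^{it\xi\xi^*}U$, where $\xi$ is a unit eigenvector.

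For sufficiency, extend $f$ to $\mathbb C=\mathbb R^2$ by $F(\zeta)=\chi(|\zeta|)f(\zeta/|\zeta|)$, where $\chi\in C_c^\infty(0,\infty)$ equals $1$ near $1$. Then $F\in C^{n-1,1}(\mathbb R^2)$. By the chain rule, $F$ is $n$-regular at each eigenvalue of $U$. Corollary B(2) gives the differentiability.

It remains to prove (1). Let $Z=P(\tilde U'(0))$, and regard $\lambda_i,z_i$ in (18) as complex numbers. Since $U^*\tilde U'(0)$ is skew-adjoint, each such pair satisfies $z=i\beta\lambda$ with $\beta$ real. Then $F(\lambda+sz)=f(\lambda e^{i\arctan\beta s})$ for small $s$. The $n$th derivative of this function at $0$ is
$$z^n\Big(f^{(n)}(\lambda)+\sum_{m=1}^{n-1}\gamma_m\lambda^{m-n}f^{(m)}(\lambda)\Big),$$
where $\gamma_m$ depends only on $m$ and $n$.

Let $g$ equal $f^{(n)}$ on the eigenvalues of $U$ and $0$ elsewhere. Theorem A and (18) give
$$\varphi^{(n)}(0)-g(U)Z^n=n!\,c_n(F)+\sum_{m=1}^{n-1}\gamma_mU^{m-n}f^{(m)}(U)Z^n.\tag{19}$$

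A product of scalar spectral measures charges the diagonal only at atoms. Hence the diagonal values of $f^{[n]}$ contribute exactly $g(U)Z^n$ to the right side of (1). Let $\mathcal O(f)$ be that right side with $f^{[n]}$ set to zero on the whole diagonal. We must show that $\mathcal O(f)$ equals the right side of (19).

By Coine's theorem, this holds for the Fejér means $f_i$ of $f$. They converge to $f$ in $C^{n-1}$, and $\sup_i\|f_i^{(n)}\|_\infty<\infty$. By (16), the right side of (19) passes to the limit.

Off the diagonal, $f_i^{[n]}\to f^{[n]}$ pointwise and boundedly. By [Co2, Theorem 3.3 and Lemma 3.4], the operator integral of an $m$th divided difference, with or without its diagonal, is bounded on $\mathcal S^p$ by a constant times the supremum of the $m$th derivative. By [Co2, Lemma 3.2], uniformly bounded operator integrals whose symbols converge weak\* converge pointwise weakly. Hence $\mathcal O(f_i)\to\mathcal O(f)$ weakly in $\mathcal S^p$, which proves (1). ∎
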